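# A Penrose inequality for the weighted mass with arbitrary ends, and its sharp curvature threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldauf and Ozuch proved that the weighted mass of an asymptotically Euclidean spin manifold is nonnegative when $R+2\Delta f-|\nabla f|^2\ge0$. We prove a sharp Penrose-type lower bound for this mass in every dimension $n\geq 3$. We assume no spin structure, no horizon, and nothing about the other ends or the growth of the weight on them. The curvature hypothesis is weakened to $R+2\Delta f-\kappa|\nabla f|^2\ge0$ for some $\kappa>\frac{n-1}{n}$. This range is optimal: at $\kappa=\frac{n-1}{n}$ we give complete examples of negative mass.

## 1. Introduction

### 1.1 Setting

Let $(M^n,g)$, $n\ge3$, be a smooth, connected, oriented, complete Riemannian manifold with compact, possibly empty, boundary. Let $f\in C^\infty(M)$, and put
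$$R_f^\kappa=R+2\Delta f-\kappa|\nabla f|^2,\qquad \kappa_0=\frac{n-2}{n-1},\qquad \kappa_*=\frac{n-1}{n}.$$
Thus $R^1_f$ is Perelman's weighted scalar curvature, and the condition $R^\kappa_f\ge0$ becomes weaker as $\kappa$ decreases. We write
$$d\mu=e^{-f}dV,\quad da=e^{-f}d\mathcal H^{n-1},\quad \operatorname{div}_f=\operatorname{div}-\langle\nabla f,\cdot\rangle,\quad \Delta_f=\operatorname{div}_f\nabla .$$
A hypersurface with unit normal $\nu$ has $H=\operatorname{div}\nu$ and $H_f=H-\partial_\nu f$. On the boundary of a region, **$\nu$ always points into the region**.

We call $(M,g,f)$ *admissible* if it has an end $E\cong\{x\in\mathbb R^n:r=|x|\ge1\}$ on which
$$g_{ij}-\delta_{ij},\ f\in C^{2,\alpha}_{-\tau},\qquad \tfrac{n-2}2<\tau<n-2,\qquad R_f^1\in L^1(E).$$
Nothing is assumed on the other ends. The Baldauf–Ozuch weighted mass of $E$ is
$$\mathfrak m_f(g)=\lim_{s\to\infty}\int_{\{r=s\}}\big(\partial_ig_{ij}-\partial_jg_{ii}+2\partial_jf\big)\frac{x^j}{r}\,dA .$$
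For $f=0$ it is the ADM mass $\mathfrak m(g)$, normalized as in [BO].

An *exterior set* is a set $\Omega$ of locally finite perimeter such that $\Omega\triangle E$ is bounded and $\overline\Omega\cap\partial M=\emptyset$. Define
$$P_f(\Omega)=\int_{\partial^*\Omega}da,\qquad A_f=\inf\{P_f(\Omega):\Omega\text{ an exterior set}\}.$$
So $A_f$ is the infimal weighted area needed to separate the infinity of $E$ from $\partial M$ and the other ends. It need not be attained. Let $\omega=|S^{n-1}|$. Let $\mathcal T$ be the set of smooth functions $h$ that equal $1$ near the infinity of $E$ and for which $\operatorname{supp}h\setminus E$ is bounded.

### 1.2 Previous results

**One end.** Baldauf and Ozuch [BO] proved $\mathfrak m_f\ge0$ for spin manifolds with $R^1_f\ge0$. Chu and Zhu [CZ] treated non-spin manifolds with $n\le7$. Law, Lopez and Santiago [LLS] observed that the metric $g_f=e^{-2f/(n-1)}g$ satisfies
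$$R(g_f)=e^{2f/(n-1)}R^{\kappa_0}_f,\qquad \mathfrak m(g_f)=\mathfrak m_f(g).\tag{1}$$
Hence $R_f^{\kappa_0}\ge0$ suffices when there is one end. The area element of $g_f$ is $da$, and McCormick [Mc] used this to prove a weighted Penrose inequality for a given compact horizon when $n\le7$. These two reductions now work in all dimensions, by Brendle–Wang [BW] and Bi–Zhu [BZ1]. They do not apply to arbitrary ends, where $g_f$ can be incomplete and there may be no horizon.

**Arbitrary ends.** The unweighted positive mass theorem in this setting goes back to Lesourd–Unger–Yau [LUY]. The strongest weighted result I know is that of Brendle and Wang [BW, Theorem 1.5], which allows arbitrary ends for $n\ge4$. Under Schwarzschild-type asymptotics, it gives $\mathfrak m_f>0$ from a strict form of
$$\int_M\big(2|\nabla h|^2+R^\gamma_fh^2\big)\,d\mu\ge0\qquad\text{for all }h\in\mathcal T,\tag{2}$$
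with $\gamma=\frac{n+1}{n+2}$. X. Wang [Wa] proved the non-strict version for spin manifolds. He noted that his one-ended spinor argument works for $\gamma>\frac n{n+1}$. Neither result bounds the mass by an area. For $f=0$ and $M=\mathbb R^3\setminus\{0\}$, Zhu [Z] proved a Penrose inequality without a horizon.

### 1.3 New results

**Theorem A.** *Let $(M,g,f)$ be admissible, with $H_f\le0$ on $\partial M$. Suppose $R^\kappa_f\ge0$ for some $\kappa>\frac{n-1}n$. Then*
$$\mathfrak m_f(g)\ \ge\ (n-1)\,\omega\left(\frac{A_f}{\omega}\right)^{\frac{n-2}{n-1}}.\tag{3}$$
*Moreover, $\mathfrak m_f(g)=0$ if and only if $(M,g)$ is Euclidean space and $f\equiv0$.*

The Schwarzschild manifolds with $f=0$ give equality in (3). The case $\kappa=1$ contains the positive weighted mass theorem of [BO]. The case $f=0$ extends Zhu's inequality to all dimensions and topologies.

**Theorem B.** *For every $n\ge3$ there is an admissible triple on $\mathbb R^n\setminus\{0\}$ with $R_f^{(n-1)/n}\equiv0$ and $\mathfrak m_f(g)<0$.*

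So the threshold for arbitrary ends is exactly $\kappa_*$, with the endpoint excluded. In particular, the one-ended theorem of [LLS] does not extend to arbitrary ends. We also determine the exact range in the Brendle–Wang condition.

**Theorem C.** *Let $(M,g,f)$ be admissible with $\partial M=\emptyset$. If (2) holds for some $\gamma>\frac n{n+1}$, then $\mathfrak m_f(g)\ge0$, with equality only for Euclidean space and $f\equiv0$. For $\gamma=\frac n{n+1}$ there are examples satisfying (2) with $\mathfrak m_f(g)<0$.*

The main step uses no curvature hypothesis. It says that a horizon can be created at arbitrarily small cost in mass, without decreasing any weighted area.

Let $W$ be a connected open exterior set, and let a smooth metric be given near $\overline W$. We call $\partial W$ a *horizon* if it is nonempty, locally perimeter minimizing, and every exterior set $W'\subset W$ with $|W\setminus W'|>0$ has strictly larger perimeter. Put
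$$\operatorname{Fl}(u)=-\lim_{s\to\infty}\int_{\{r=s\}}\Big\langle\nabla u,\frac{\nabla r}{|\nabla r|}\Big\rangle da .$$

**Theorem D.** *Let $(M,g,f)$ be admissible with $H_f\le0$ on $\partial M$. Assume that $\partial M\ne\emptyset$ or that $M\setminus E$ is unbounded. For any $p>1$ and $\delta>0$ there are a connected open exterior set $W$ and a smooth function $u\ge1$, defined near $\overline W$, such that:*

1. *$\Delta_fu\le0$;*
2. *near infinity $\Delta_fu=0$ and $u-1\in C^{2,\alpha}_{-\tau}$, and $\operatorname{Fl}(u)\le\delta$;*
3. *$\partial W$ is a horizon for $g_F$, where $F=f-p\log u$.*

**Credit and scope.** We use Gromov's $\mu$-bubbles [G], with a prescribing function of the type used in [LUY] and [Z]. The key observation is that the minimizing property of a bubble gives a trace inequality with constant $1$. This lets us solve a Robin problem whose boundary term has the unfavourable sign. The use of potentials concentrated near the singular set is inspired by [BHHSZ] and [BW].

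The condition $\kappa>\kappa_*$ corresponds to the operators $-a\Delta+R$ with $a=4/\kappa<\frac{4n}{n-1}$. This range is familiar from band-width and Geroch-type theorems [HKKZ, CS, L, BZ2]. The recently announced spacetime Penrose inequality [O], applied to umbilic data, should give another route to (3) under its own decay hypotheses. We do not use it. We do not classify equality in (3) when $A_f>0$.

## 2. Tools

We use two unweighted theorems. In both, $\hat g$ is asymptotically Euclidean of order $\tau>\frac{n-2}2$, with nonnegative integrable scalar curvature.

**(P1)** If $\hat g$ is complete, with one end and no boundary, then $\mathfrak m(\hat g)\ge0$. See [SY], [Wi] and, for all $n$, [BW] together with the standard density theorem.

**(P2)** If $\hat g$ is smooth near $\overline W$ and $\partial W$ is a horizon, then
$$\mathfrak m(\hat g)\ge(n-1)\,\omega\,\big(|\partial W|_{\hat g}/\omega\big)^{\frac{n-2}{n-1}}.$$
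This is a case of [BZ1, Theorem 1.2], which allows $\partial W$ to be singular. For $n\le7$ the inequality is due to Huisken–Ilmanen, Bray and Bray–Lee [HI, B, BL].

For $n\ge8$ these inputs rest on the 2026 preprints [BW] and [BZ1]. Theorems B and D do not use them.

We also use standard regularity theory [Ma, Si] for sets that locally minimize perimeter plus a smooth volume term.

**(R)** Such a set has an open representative. Its boundary is smooth outside a closed set of Hausdorff dimension at most $n-8$, which is empty if $n\le7$. A boundary point touched by a ball from one side is regular. Blow-up sequences, also with moving centres, subconverge to perimeter minimizers in $\mathbb R^n$. Away from the singular set of the limit, the convergence is smooth with multiplicity one.

**Change of weight.** Let $u>0$, $\psi=p\log u$ and $F=f-\psi$. Since $\Delta\psi=p\,\Delta_fu/u+\langle\nabla f,\nabla\psi\rangle-|\nabla\psi|^2/p$, we have
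$$R_F^{\kappa'}=R_f^\kappa-2p\frac{\Delta_fu}u+Q_{\kappa,\kappa',p}(\nabla f,\nabla\psi),\tag{4}$$
where
$$Q_{\kappa,\kappa',p}(\xi,\xi')=(\kappa-\kappa')|\xi|^2-2(1-\kappa')\langle\xi,\xi'\rangle+\Big(\frac2p-\kappa'\Big)|\xi'|^2 .$$
If $u-1\in C^{2,\alpha}_{-\tau}$ and $\Delta_fu\in L^1$ near infinity, then $R_F^{\kappa'}$ is integrable there, and
$$\mathfrak m_F(g)=\mathfrak m_f(g)+2p\operatorname{Fl}(u).\tag{5}$$

**Cutting along level sets.** Let $\beta$ be a $C^2$ function without critical points, and let $N=\nabla\beta/|\nabla\beta|$. The divergence theorem gives, for almost every $k$,
$$\begin{aligned}P_f(\Omega\setminus Z)-P_f(\Omega)&\le\int_Z\operatorname{div}_fN\,d\mu, &Z&=\Omega\cap\{\beta<k\},\\ P_f(\Omega\cup Z)-P_f(\Omega)&\le-\int_Z\operatorname{div}_fN\,d\mu, &Z&=\{\beta>k\}\setminus\Omega,\end{aligned}\tag{6}$$
provided $Z$ is relatively compact in the domain of $\beta$.

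## 3. A bubble and a Robin problem

Sections 3–5 prove Theorem D. Fix $1<q'<q<p$, and fix $\theta\in(0,1)$ with $\frac1{1-\theta}<q'$. Let $\varepsilon>0$ be small. Constants written $C_0$ are independent of $\varepsilon$. Constants written $C,c$ may depend on $\varepsilon$ and on the bubble.

### 3.1 The bubble

Fix $r_1>1$ so that $\operatorname{div}_f(\nabla r/|\nabla r|)>0$ on $\{r\ge r_1\}$. Let $K=\{2r_1\le r\le3r_1\}$. Let $\chi:M\to[0,1]$ be smooth, equal to $0$ on $\{r\ge3r_1\}$ and to $1$ off $\{r>2r_1\}$.

By completeness there is a smooth $\sigma\ge0$ that vanishes on $E\cup\partial M$, satisfies $|\nabla\sigma|\le1$, and has $\{\sigma\le L\}\setminus E$ bounded for every $L$. Choose a regular value $L>1/(\theta\varepsilon)$. Let $D$ be the component of $\{\sigma\le L\}$ containing $E$. Its boundary is compact, nonempty, and contained in $\partial M\cup\{\sigma=L\}$. On $D$ put
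$$\phi=\frac{\varepsilon\chi}{1-\theta'\varepsilon\sigma},\qquad 0<\theta'<\frac1{\varepsilon L}<\theta .$$
Take $\theta'$ so close to $1/(\varepsilon L)$ that $\phi>H_f$ on $\partial D$. On $\partial M$ this is automatic. For small $\varepsilon$ we also have $\phi<\operatorname{div}_f(\nabla r/|\nabla r|)$ on $\{r\ge r_1\}$. Finally,
$$|\nabla\phi|\le\theta\phi^2+C_0\varepsilon\mathbf 1_K.\tag{7}$$

Minimize $P_f(\Omega)+\int_\Omega\phi\,d\mu$ over exterior sets $\Omega\subset D$. Apply (6) with $\beta$ the signed distance to $\partial D$, and with $\beta=r$. It shows that deleting a fixed thin collar of $\partial D$, or adding $\{r>k\}$ for almost any $k>r_1$, strictly lowers the functional unless the set is unchanged. By BV compactness a minimizer $\Omega$ exists. It contains $\{r>r_1\}$ and stays away from $\partial D$.

Take $\Omega$ open. Let $\Sigma=\partial\Omega$, which is compact and nonempty, and let $S$ be its singular set. The first variation gives
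$$H_f=\phi\ge\varepsilon\quad\text{on }\Sigma\setminus S .$$

**Lemma 1.** *For compactly supported Lipschitz functions $\varphi\ge0$ and $v$ on $D$, and for $\varepsilon$ small,*
$$\int_\Sigma\varphi\,da+\int_\Omega\phi\varphi\,d\mu\le\int_\Omega|\nabla\varphi|\,d\mu,\tag{8}$$
$$\int_\Sigma\phi\,da\le C_0\varepsilon,\qquad\int_\Sigma\phi v^2\,da\le q'\int_\Omega|\nabla v|^2d\mu,\tag{9}$$
$$\|v\|_{L^{2n/(n-2)}(\Omega)}+\|v\|_{L^\ell(\Sigma)}\le C\|\nabla v\|_{L^2(\Omega)},\qquad\ell=\tfrac{2(n-1)}{n-2}.\tag{10}$$

*Proof.* Compare $\Omega$ with $\Omega\cap\{\varphi<k\}$. For almost every $k>0$ this gives
$$a(\Sigma\cap\{\varphi>k\})+\int_{\Omega\cap\{\varphi>k\}}\phi\,d\mu\le a(\Omega\cap\{\varphi=k\}).$$
Integrating in $k$ proves (8).

Taking $\varphi=\phi$ and using (7) gives the first part of (9). Taking $\varphi=\phi v^2$ gives
$$\begin{aligned}\int_\Sigma\phi v^2da&\le\int_\Omega\big(2\phi|v||\nabla v|-(1-\theta)\phi^2v^2\big)d\mu+C_0\varepsilon\int_Kv^2d\mu\\&\le\Big(\frac1{1-\theta}+C_0\varepsilon\Big)\int_\Omega|\nabla v|^2d\mu .\end{aligned}$$
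Here we used Hardy's inequality on the fixed region $\{r>r_1\}\subset\Omega$. This proves (9).

The BV Sobolev inequality on $D$, applied to $\varphi\mathbf 1_\Omega$, together with (8) gives
$$\|\varphi\|_{L^{n/(n-1)}(\Omega)}+\|\varphi\|_{L^1(\Sigma)}\le C\|\nabla\varphi\|_{L^1(\Omega)}.$$
Now take $\varphi=|v|^\ell$ and apply Cauchy–Schwarz to obtain (10). ∎

### 3.2 The Robin problem

Let $\mathscr H$ be the completion of the functions $v|_\Omega$ of Lemma 1 in the norm $\|\nabla v\|_{L^2(\Omega)}$. By (10), its elements are functions with traces on $\Sigma$. It is closed under $v\mapsto(v-k)_+$ for $k\ge0$. By (9), the form
$$\mathcal B(v,\varphi)=q\int_\Omega\langle\nabla v,\nabla\varphi\rangle d\mu-\int_\Sigma\phi v\varphi\,da$$
satisfies $\mathcal B(v,v)\ge(q-q')\int_\Omega|\nabla v|^2d\mu$.

Let $z\ge0$ be smooth with compact support. Let $b\ge0$ be bounded and smooth on $\Sigma\setminus S$. There is a unique $v=\mathcal S(z,b)\in\mathscr H$ with
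$$\mathcal B(v,\varphi)=\int_\Omega z\varphi\,d\mu+\int_\Sigma b\varphi\,da\qquad(\varphi\in\mathscr H).$$
By elliptic regularity it is smooth on $\overline\Omega\setminus S$, and
$$-q\Delta_fv=z\ \text{ in }\Omega,\qquad q\,\partial_\nu v+\phi v=-b\ \text{ on }\Sigma\setminus S.$$

Testing with the negative part gives a comparison principle: if $v\in\mathscr H$ and $\mathcal B(v,\varphi)\ge0$ for all $\varphi\ge0$, then $v\ge0$. In particular $\mathcal S(z,b)\ge0$.

Near infinity $v=\mathcal S(z,b)$ is $f$-harmonic and lies in $L^{2n/(n-2)}$, so it tends to $0$. The barrier $r^{-\tau}$ and Schauder estimates give $v\in C^{2,\alpha}_{-\tau}$ there. Testing with a cutoff equal to $1$ on a large compact set gives
$$q\operatorname{Fl}(v)=\int_\Omega z\,d\mu+\int_\Sigma(\phi v+b)\,da.\tag{11}$$

**Lemma 2.** $\ \sup_\Omega\mathcal S(0,b)\le C\|b\|_{L^n(\Sigma)}$.

*Proof.* Put $v=\mathcal S(0,b)$ and $m=\|b\|_{L^n(\Sigma)}$, which we may assume positive. Let $v_k=(v-k)_+$ and $y(k)=a(\Sigma\cap\{v>k\})$. Testing with $v_k$ gives
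$$\mathcal B(v_k,v_k)=\int_\Sigma(b+k\phi)v_k\,da.$$
By coercivity, (10) and Hölder's inequality, $\|v_k\|_{L^\ell(\Sigma)}\le C(m+k)\,y(k)^{1-1/\ell-1/n}$. Hence
$$y(k')\le C\Big(\frac{m+k}{k'-k}\Big)^\ell y(k)^{1+\frac2{n(n-2)}}\qquad(k'>k\ge0).$$
Taking $k=0$ gives $y(\Lambda m)\le C\Lambda^{-\ell}$. For $\Lambda\ge1$ and $k_i=(2-2^{-i})\Lambda m$ we get
$$y(k_{i+1})\le C2^{i\ell}y(k_i)^{1+\frac2{n(n-2)}}.$$
So $y(k_i)\to0$ if $\Lambda$ is large, independently of $b$. For $k=2\Lambda m$ we then have $\mathcal B(v_k,v_k)=0$, so $v\le2\Lambda m$. ∎

Let $v_0=\mathcal S(0,\phi)$. By (9),
$$\frac{q-q'}{q'}\int_\Sigma\phi v_0^2\,da\le\mathcal B(v_0,v_0)=\int_\Sigma\phi v_0\,da\le\Big(\int_\Sigma\phi\,da\Big)^{1/2}\Big(\int_\Sigma\phi v_0^2\,da\Big)^{1/2}.$$
Thus $\int_\Sigma\phi v_0\,da\le C_0\varepsilon$. By (11), the function $u=1+v_0$ has the following properties.

**(U)** The function $u\ge1$ is smooth on $\overline\Omega\setminus S$. It satisfies $\Delta_fu\le0$ in $\Omega$ and $q\,\partial_\nu u+\phi u\le0$ on $\Sigma\setminus S$. Near infinity $\Delta_fu=0$ and $u-1\in C^{2,\alpha}_{-\tau}$. Finally, $\operatorname{Fl}(u)\le C_0\varepsilon$.

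For any $u$ satisfying (U), the weight $F=f-p\log u$ obeys
$$H_F=\phi+p\,\frac{\partial_\nu u}u\le-\Big(\frac pq-1\Big)\varepsilon<0\quad\text{on }\Sigma\setminus S.\tag{12}$$
If $S=\emptyset$, then $\Sigma$ is already a strict barrier, and Section 4 can be skipped.

## 4. The singular set

Assume $S\ne\emptyset$, so that $n\ge8$. Embed a compact neighbourhood of $\Sigma$ isometrically in a closed $n$-manifold $X$. Fix $s_0>0$ small compared with that neighbourhood and with the injectivity radius and curvature scale of $X$. Let $d=\operatorname{dist}(\cdot,\Sigma)$.

For $x\in X$, let $\rho(x)$ be the supremum of those $s\in(0,s_0]$ with the following property: every point of $\Sigma\cap B_s(x)$ is touched by a ball of radius $s$ in $\Omega$ and by one in the complement of $\Omega$. Put $\rho(x)=0$ if there is no such $s$. Then $\rho$ is $1$-Lipschitz, vanishes exactly on $S$, and satisfies
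$$\min(d,s_0)\le\rho\le\operatorname{dist}(\cdot,S).$$
For $y\in\Sigma\setminus S$, the two-sided ball condition makes $\Omega\cap B_{c\rho(y)}(y)$ one side of a graph with scale-invariant $C^{1,1}$ bounds. The equation $H_f=\phi$ upgrades these to scale-invariant $C^3$ bounds.

The next estimate is of Cheeger–Naber type [CN]. We include a proof.

**Lemma 3.** *For all $x\in X$ and $s>0$, $\ \int_{B_s(x)}\rho^{-5}dV\le Cs^{n-5}$.*

*Proof.* We claim there are $s_*,C_*>0$ with the following property. For every ball $B_s(x)$ with $s\le s_*$, there are finitely many balls $B_{s_i}(x_i)$ such that
$$\sum_is_i^{n-5}\le\tfrac12s^{n-5},\qquad\rho\ge s/C_*\ \text{ on }B_s(x)\setminus\bigcup_iB_{s_i}(x_i).$$
Otherwise, take a counterexample with $s\le1/j$ and $C_*=j$ for each $j$, and rescale it to unit size. By (R), a subsequence converges to a perimeter minimizer in $\mathbb R^n$, possibly with empty boundary. Its singular set in $\overline B_1$ is compact and $\mathcal H^{n-5}$-null. Cover it by finitely many open balls with $\sum(2s_i)^{n-5}\le\frac12$. Near the rest of $\overline B_1$ the convergence is smooth, so the rescaled $\rho$ is bounded below there. The doubled balls give a contradiction for large $j$.

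For $t>0$ the number
$$\Theta_t=\sup_{x,\ s\le s_*}s^{5-n}\int_{B_s(x)}(\rho+t)^{-5}dV$$
is finite. The claim gives $\Theta_t\le C+\frac12\Theta_t$ with $C$ independent of $t$. Let $t\to0$. Radii $s>s_*$ are handled by compactness of $X$. ∎

**Lemma 4.** *There is a positive $G\in C^2(X\setminus S)$ with $c\rho^{-1}\le G\le C\rho^{-1}$ and $|\nabla G|\le C\rho^{-2}$. Moreover, near $S$ we have $\operatorname{tr}_P\nabla^2G\le-c\rho^{-3}$ for every hyperplane $P\subset T_xX$.*

*Proof.* Let $k\ge0$ be smooth on $(0,\infty)$, with $k(t)=t^{4-n}$ for $t\le s_0$ and $k(t)=0$ for $t\ge2s_0$. Put
$$G(x)=\int_Xk(\operatorname{dist}(x,x'))\,\rho(x')^{-5}\,dV(x').$$
The kernel and its first two derivatives are integrable. The density $\rho^{-5}$ is integrable, and locally bounded off $S$. So $G\in C^2(X\setminus S)$, and we may differentiate under the integral.

Write $\rho=\rho(x)$. The ball $B_{\rho/2}(x)$ contributes at least $c\rho^{-1}$ to $G$. For $i=0,1$ it contributes at most $C\rho^{-1-i}$ to $|\nabla^iG|$. By Lemma 3, a dyadic annulus of radius $s\ge\rho/2$ contributes at most $Cs^{-1-i}$. Summing gives the first bounds.

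For $t=\operatorname{dist}(\cdot,x')\le s_0$,
$$\operatorname{tr}_P\nabla^2t^{4-n}=(n-4)\,t^{2-n}\big((n-2)|\nabla^Pt|^2-(n-1)+O(t^2)\big)\le-t^{2-n}.$$
The region $t>s_0$ contributes a bounded amount. Keeping only $B_{\rho/2}(x)$ from the remaining region gives $\operatorname{tr}_P\nabla^2G\le-c\rho^{-3}+C$. ∎

Next we modify $1+v_0$ so that it is almost constant near $S$.

**Lemma 5.** *For every $\eta>0$ there is a function $u$ satisfying (U), with $C_0$ independent of $\eta$, such that $F=f-p\log u$ satisfies*
$$\rho|\nabla F|+\rho^2|\nabla^2F|\le\eta\tag{13}$$
*at all points of $\overline\Omega\setminus S$ sufficiently close to $S$.*

*Proof.* Let $U_s$ be the $s$-neighbourhood of $S$. Lemma 3 gives $\mu(U_s)\le Cs^5$. Then (8), applied to a cutoff function, gives $a(\Sigma\cap U_s)\le Cs^4$.

For large $j$, choose smooth cutoffs $\chi_j,\tilde\chi_j$ with values in $[0,1]$ such that:

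- $\chi_j=1$ on $U_{1/j}$, $\ \operatorname{supp}\chi_j\subset U_{2/j}$, and $|\nabla^i\chi_j|\le Cj^i$ for $i=1,2$;
- $\tilde\chi_j=1$ on $U_{2/j}$ and $\operatorname{supp}\tilde\chi_j\subset U_{3/j}$.

Put $T=2+\sup v_0$, which is finite by Lemma 2. Let
$$v_1=\mathcal S(C'j^2\tilde\chi_j,\ C'j\tilde\chi_j).$$
If $C'$ is large, independently of $j$, the Gauss–Green formula gives $\mathcal B(v_1-(T+2)\chi_j,\varphi)\ge0$ for all $\varphi\ge0$. Hence $v_1\ge T+2$ on $\Omega\cap U_{1/j}$. The squared $L^2$ norms of the two data are $O(j^{-1})$ and $O(j^{-2})$. So $v_1\to0$ in $\mathscr H$ by (10), and $\operatorname{Fl}(v_1)\to0$ by (11).

Let $w=1+v_0+v_1$. Choose a smooth, concave, nondecreasing $\Psi$ with $\Psi(t)=t$ for $t\le T$ and $\Psi(t)=T+1$ for $t\ge T+2$. On $\Sigma\setminus S$ put
$$b=\phi\,\big(\Psi(w)-w\Psi'(w)\big).$$
Then $0\le b\le(T+1)\phi$. Also $b$ vanishes outside $\{v_1>1\}$, whose area tends to $0$ by (10). By Lemma 2 and (11), the function $v_2=\mathcal S(0,b)$ satisfies $\sup v_2\to0$ and $\operatorname{Fl}(v_2)\to0$.

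Set $u=\Psi(w)+v_2\ge1$. Concavity and monotonicity of $\Psi$ give $\Delta_fu\le0$. On $\Sigma\setminus S$,
$$q\,\partial_\nu u+\phi u=\Psi'(w)\,(q\,\partial_\nu w+\phi w)\le0.$$
Near infinity $u=1+v_0+v_1+v_2$. So (U) holds for large $j$, with $\operatorname{Fl}(u)\le\operatorname{Fl}(v_0)+\varepsilon$.

In $U_{1/j}$ we have $u=T+1+v_2$, where $\Delta_fv_2=0$ and $q\,\partial_\nu v_2+\phi v_2=-(T+1)\phi$. Apply interior and boundary Schauder estimates on balls of radius comparable to $\rho$. On $U_{1/(4j)}$ they give
$$\rho|\nabla u|+\rho^2|\nabla^2u|\le C(\sup v_2+\rho),$$
with $C$ independent of $j$. Since $u\ge1$ and $f$ is smooth, (13) follows by fixing $j$ large and then shrinking the neighbourhood of $S$. ∎

## 5. Construction of the horizon

If $S=\emptyset$, let $\zeta=1$ and $u=1+v_0$. Otherwise let $\zeta=G^{-\lambda}$, extended by $0$ on $S$, and take $u$ from Lemma 5. The numbers $\lambda\in(0,1)$ and $\eta$ are chosen below. By Lemma 4, $\zeta$ is comparable to $\rho^\lambda$, and near $S$
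$$|\nabla\zeta|\le C\lambda\frac\zeta\rho,\qquad\operatorname{tr}_P\nabla^2\zeta\ge-\lambda\frac\zeta G\operatorname{tr}_P\nabla^2G\ge c\lambda\frac\zeta{\rho^2}.\tag{14}$$
Here $c,C$ do not depend on $\lambda$.

For small $t>0$, remove from $\Omega$ a thin layer along $\Sigma$:
$$\Omega_t=\Omega\setminus\{d\le t\zeta\}.$$
Then $\overline{\Omega_t}\subset\Omega$. This is clear if $S=\emptyset$. Otherwise, points of $\Omega_t$ near $\Sigma$ satisfy $\rho\ge d>ct\rho^\lambda$. Since $\lambda<1$, this bounds $\rho$ from below, and hence $d$. In particular $F=f-p\log u$ is smooth near $\overline{\Omega_t}$.

**Lemma 6.** *The numbers $\lambda,\eta,t$ can be chosen so that the following holds. Near each $x\in\partial\Omega_t$ there is a $C^2$ function $\beta$ with $\beta(x)=0$, $\nabla\beta(x)\ne0$, $\beta>0$ on $\Omega_t$, and*
$$\operatorname{div}_F\frac{\nabla\beta}{|\nabla\beta|}(x)<0.$$

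*Proof.* Let $s=d(x)=t\zeta(x)>0$, and let $y\in\Sigma$ be a nearest point to $x$. The ball $B_s(x)\subset\Omega$ touches $\Sigma$ at $y$. So $y$ is regular, and $\mathrm{II}=\nabla\nu$ satisfies $\mathrm{II}_y\ge-C/s$.

Let $e$ be the unit tangent at $x$ of the segment from $y$ to $x$. Let $\Pi:T_xM\to T_y\Sigma$ be projection onto $e^\perp$ followed by parallel transport. Define
$$\bar d(\exp_x\xi)=\operatorname{dist}\big(\exp_x\xi,\ \exp^\Sigma_y\Pi\xi\big).$$
This function is smooth near $x$, and $\bar d\ge d$ with equality at $x$. The first and second variation formulas for length give
$$\nabla\bar d(x)=e,\qquad\nabla^2\bar d(x)(\xi,\xi)=\mathrm{II}_y(\Pi\xi,\Pi\xi)+O(s)|\xi|^2.$$
The error term is the index form of a Jacobi field with parallel end values, so its bound depends only on the ambient curvature.

Put $\beta=\bar d-t\zeta$ and $Y=t\nabla\zeta(x)$. Then $\beta(x)=0$, and $\beta>0$ on $\Omega_t$ near $x$. In both cases below $|Y|\le\frac12$. So $N=\nabla\beta/|\nabla\beta|$ is defined near $x$, and $|\Pi N|\le2|Y|$ at $x$. Since
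$$\operatorname{tr}_{N^\perp}\nabla^2\bar d=H(y)-\mathrm{II}_y(\Pi N,\Pi N)+O(s),$$
we obtain at $x$
$$|\nabla\beta|\operatorname{div}_FN\le\big[H(y)-\langle\nabla F(x),e\rangle\big]+C\frac{|Y|^2}s+Cs+|\nabla F||Y|-t\operatorname{tr}_{N^\perp}\nabla^2\zeta.\tag{15}$$

*Case 1: $S\neq\emptyset$ and $\rho:=\rho(x)\le\rho_1$.* Here $\rho_1$ is small enough that (13) and (14) hold on $\{\rho\le2\rho_1\}$. We have $s\le\rho$. By (14), $|Y|\le C\lambda s/\rho$, which is at most $\frac12$ for small $\lambda$. The last term of (15), with its sign, is at most $-c\lambda s/\rho^2$.

We now bound the bracket. If $s\le\rho/2$, then $|\nabla^2F|\le4\eta/\rho^2$ on the segment from $y$ to $x$. By (12), the bracket is then at most
$$H_F(y)+4\eta s/\rho^2\le4\eta s/\rho^2.$$
If $s>\rho/2$, we use that $H=\phi+\partial_\nu f$ is bounded on $\Sigma\setminus S$. The bracket is then at most
$$C+\eta/\rho\le(2C\rho+2\eta)\,s/\rho^2.$$
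In either situation,
$$|\nabla\beta|\operatorname{div}_FN\le\big(C\lambda^2+C\eta+C\rho_1-c\lambda\big)\frac s{\rho^2},$$
with $c,C$ independent of $\lambda,\eta,\rho_1,t$. Choose $\lambda$, then $\eta$ (which fixes $u$), and then $\rho_1$, so that the right side is negative.

*Case 2: $\rho(x)>\rho_1$, or $S=\emptyset$.* For small $t$, the segment from $y$ to $x$ lies in a fixed compact subset of $\overline\Omega\setminus S$. There $F$ and $\zeta$ are $C^2$, and $\zeta$ is bounded below. So $s$ is comparable to $t$ and $|Y|=O(t)$. The right side of (15) is $H_F(y)+O(t)$, uniformly in $x$. By (12) it is negative for small $t$. ∎

**Proof of Theorem D.** Take $\varepsilon$ with $C_0\varepsilon\le\delta$, and take $u$ and $t$ as in Lemma 6. Properties 1 and 2 follow from (U).

Minimize $P_F$, which is the perimeter for $g_F$, among exterior sets contained in $\Omega_t$. Large coordinate spheres have $H_F>0$. By (6) and BV compactness, minimizers exist, and they all contain a fixed set $\{r>r_2\}$. By compactness again, we can choose a minimizer $W$ for which $W\setminus\{r>r_2\}$ has least volume. Every exterior set $W'\subset W$ with $|W\setminus W'|>0$ then has strictly larger perimeter.

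Let $x\in\partial\Omega_t$. Take $\beta$ from Lemma 6 and add $\operatorname{dist}(x,\cdot)^4$ to it. On a small ball $B$ about $x$ we then have $\operatorname{div}_F(\nabla\beta/|\nabla\beta|)<0$. Also $\beta\ge\operatorname{dist}(x,\cdot)^4$ on $\Omega_t\cap B$. So for small $k>0$ the set $Z=W\cap B\cap\{\beta<k\}$ is relatively compact in $B$. By (6) and minimality, $Z$ is null. Thus $W$ is null in a neighbourhood of each point of the compact set $\partial\Omega_t$.

Hence $W$ does not touch the obstacle, and it is locally perimeter minimizing for $g_F$. Take its open representative. It is connected, since deleting a bounded component would reduce the perimeter. Its boundary is nonempty because $M$ is connected and $W\ne M$. So $\partial W$ is a horizon. ∎

**Proof of inequality (3).** Suppose first that $\partial M=\emptyset$ and $M\setminus E$ is bounded. Then $A_f=0$, and (3) follows from (1) and (P1).

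Otherwise, note that $Q_{\kappa,\kappa_0,1}$ is positive definite exactly when
$$(\kappa-\kappa_0)\frac n{n-1}>\frac1{(n-1)^2},$$
that is, when $\kappa>\kappa_0+\frac1{n(n-1)}=\kappa_*$. So we can fix $p>1$ with $Q_{\kappa,\kappa_0,p}\ge0$.

Take $W$ and $u$ from Theorem D. By (4) and (1), $g_F$ has nonnegative integrable scalar curvature on $W$. Since $u\ge1$,
$$|\partial W|_{g_F}=P_F(W)\ge P_f(W)\ge A_f.$$
By (1), (5) and (P2),
$$\mathfrak m_f(g)+2p\delta\ \ge\ \mathfrak m(g_F)\ \ge\ (n-1)\,\omega\,(A_f/\omega)^{\frac{n-2}{n-1}}.$$
Let $\delta\to0$. ∎

## 6. Rigidity and the spectral condition

The Sobolev inequality on $E$ and the Poincaré inequality on compact connected domains give, for each compact $K'\subset M$,
$$\|v\|_{L^{2n/(n-2)}(E\cup K')}\le C_{K'}\|\nabla v\|_{L^2(M,\mu)}\tag{16}$$
whenever $v$ vanishes near the infinity of $E$.

**Lemma 7.** *Let $(M,g,f)$ be admissible with $\partial M=\emptyset$. Let $p>0$ and $\kappa'>\kappa_*$, and suppose $Q_{\gamma,\kappa',p}\ge0$. Put*
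$$\mathcal E(h)=\int_M\big(2p|\nabla h|^2+R_f^\gamma h^2\big)\,d\mu.$$
*Assume $\mathcal E(v)\ge c\int_M|\nabla v|^2d\mu$ on $C_c^\infty(M)$ for some $c>0$. Then $\mathfrak m_f(g)\ge\inf_{\mathcal T}\mathcal E$.*

*Proof.* Write $V=R_f^\gamma$. On $E$ it is integrable and $O(r^{-\tau-2})$. Fix $h_0\in\mathcal T$. By (16) and the hypothesis,
$$\mathcal E(h_0+v)\ge c\|\nabla v\|_2^2-C\|\nabla v\|_2-C\qquad(v\in C^\infty_c(M)).$$
Exhaust $M$ by connected smooth domains $D_i\supset E\cup\operatorname{supp}h_0$ with $D_i\setminus E$ bounded. Minimize $\mathcal E(h_0+v)$ over $v$ in the completion of $C_c^\infty(D_i)$ in the Dirichlet norm. After taking absolute values we obtain minimizers $w_i\ge0$. They solve $2p\Delta_fw_i=Vw_i$, their gradients are bounded in $L^2$, and $\mathcal E(w_i)\downarrow\inf_{\mathcal T}\mathcal E$.

By (16) and elliptic estimates, the $w_i$ are uniformly bounded on $E$. A subsequence converges locally smoothly to a solution $w\ge0$ with $w-1\in L^{2n/(n-2)}(E)$. The strong maximum principle gives $w>0$. The barrier $r^{-\tau}$ and Schauder estimates give $w-1\in C^{2,\alpha}_{-\tau}(E)$, and the same holds for each $w_i$.

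Integration by parts gives $\mathcal E(w_i)=-2p\operatorname{Fl}(w_i)$. The right side equals a boundary integral over a fixed coordinate sphere plus the integral of $Vw_i$ outside that sphere. Dominated convergence therefore gives $\inf_{\mathcal T}\mathcal E=-2p\operatorname{Fl}(w)$.

Put $F=f-p\log w$. By (4), $(M,g,F)$ is admissible and $R_F^{\kappa'}\ge0$. By (3) and (5),
$$0\le\mathfrak m_F(g)=\mathfrak m_f(g)-\inf_{\mathcal T}\mathcal E.\qquad∎$$

**Proof of rigidity in Theorem A.** Suppose $\mathfrak m_f(g)=0$, so that $A_f=0$ by (3).

First, $\partial M=\emptyset$. Otherwise take an embedded tube $B^{n-1}\times[0,\infty)$ that starts on $\partial M$ and is eventually a straight coordinate cylinder in $E$. The boundary of any exterior set meets almost every line of the tube. On the tube, $f$ is bounded and the projection to $B^{n-1}$ is Lipschitz. This would force $A_f>0$.

Next choose $\kappa_*<\kappa'<\gamma<\kappa$, and take $p>0$ so small that $Q_{\gamma,\kappa',p}\ge0$. We have
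$$R^\gamma_f\ge(\kappa-\gamma)|\nabla f|^2\ge0.$$
Lemma 7 yields $h_i\in\mathcal T$ with $\mathcal E(h_i)\to0$. By (16), $h_i\to1$ in $L^2_{\rm loc}$, so $R_f^\gamma\equiv0$. Hence $\nabla f\equiv0$, and therefore $f\equiv0$ and $R\equiv0$.

Finally, let $g_t=g+tk$, where $k$ is a compactly supported symmetric tensor. Then $\mathfrak m(g_t)=0$, and $R_{g_t}=O(t)$ is supported in $\operatorname{supp}k$. By (16), Lemma 7 applies to $(M,g_t,0)$ with $\gamma=\kappa'=p=1$ for small $|t|$. For $h=1+v\in\mathcal T$, (16) also gives
$$\mathcal E(h)\ge\int_MR_{g_t}dV_{g_t}+\|\nabla v\|_2^2-C|t|\,\|\nabla v\|_2\ge\int_MR_{g_t}dV_{g_t}-Ct^2 .$$
So $\int_MR_{g_t}dV_{g_t}\le Ct^2$ for both signs of $t$. Differentiating at $t=0$ gives $\int_M\langle\operatorname{Ric},k\rangle dV=0$ for every $k$.

Thus $g$ is complete and Ricci-flat. Because of the end $E$, its asymptotic volume ratio is at least $1$. By Bishop–Gromov it is Euclidean. The converse is immediate. ∎

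**Proof of Theorem C for $\gamma>\frac n{n+1}$.** The form $Q_{\gamma,\kappa_*,1}$ is positive definite exactly when $(\gamma-\kappa_*)\frac{n+1}n>\frac1{n^2}$, that is, when $\gamma>\frac n{n+1}$. So $Q_{\gamma,\kappa',p}\ge0$ for some $\kappa'>\kappa_*$ and $p>1$.

Applying (2) to $h_0+sv$ and letting $s\to\infty$ shows that (2) also holds for $v\in C_c^\infty(M)$. Therefore
$$\mathcal E(h)\ge2(p-1)\int_M|\nabla h|^2d\mu\qquad\text{for }h\in\mathcal T\cup C_c^\infty(M).$$
Lemma 7 gives $\mathfrak m_f(g)\ge0$.

If $\mathfrak m_f(g)=0$, then $\mathcal E(w_i)\to0$ in the proof of that lemma, so $w\equiv1$. Hence $F=f$ and $R_f^{\kappa'}\ge0$. The rigidity in Theorem A now applies. ∎

## 7. Negative mass at the threshold

**Proof of Theorem B.** Fix $b>0$. On $\mathbb R^n\setminus\{0\}$ define
$$\Gamma(r)=1+br^{2-n}+r^{2-2n},\qquad\tilde g=\frac{dr^2}{\Gamma}+r^2g_{S^{n-1}},$$
$$f(r)=n(n-1)\int_r^\infty\frac{ds}{s^n\sqrt{\Gamma(s)}},\qquad g=e^{2f/(n-1)}\tilde g .$$
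Then $g_f=\tilde g$, and
$$R(\tilde g)=(n-1)r^{1-n}\big(r^{n-2}(1-\Gamma)\big)'=n(n-1)r^{-2n},\qquad|df|^2_{\tilde g}=n^2(n-1)^2r^{-2n}.$$
By (1) and the identity $\kappa_*-\kappa_0=\frac1{n(n-1)}$,
$$R_f^{\kappa_*}=e^{-2f/(n-1)}\Big(R(\tilde g)-\frac{|df|^2_{\tilde g}}{n(n-1)}\Big)=0.$$

As $r\to0$ we have $\Gamma^{-1/2}=r^{n-1}(1+O(r^n))$, so $f=-n(n-1)\log r+O(1)$. The radial length element $e^{f/(n-1)}\Gamma^{-1/2}dr$ is therefore comparable to $dr/r$. Hence $g$ is complete.

As $r\to\infty$ we have $f=O(r^{1-n})$ and $g_{ij}-\delta_{ij}=O(r^{2-n})$, with the corresponding bounds on derivatives. So the triple is admissible. To leading order, $\tilde g$ is the Schwarzschild metric with mass parameter $-b/2$. Therefore
$$\mathfrak m_f(g)=\mathfrak m(\tilde g)=-(n-1)\,\omega\,b<0.\qquad∎$$

**Proof of Theorem C for $\gamma=\frac n{n+1}$.** With $(g,f)$ as above, put $\hat f=\frac{n+1}nf$ and $w=e^{f/n}$. Then $f=\hat f-\log w$. The form
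$$Q_{\gamma,\kappa_*,1}(\xi,\xi')=\frac{n+1}n\Big|\xi'-\frac\xi{n+1}\Big|^2$$
vanishes at $(\nabla\hat f,\nabla\log w)$. So (4) gives $R^\gamma_{\hat f}=2\Delta_{\hat f}w/w$.

Since $\nabla w=O(r^{-n})$, integration by parts produces no term at infinity. For every $h\in\mathcal T$ we get
$$\int_M\big(2|\nabla h|^2+R^\gamma_{\hat f}h^2\big)e^{-\hat f}dV=2\int_Mw^2\,|\nabla(h/w)|^2e^{-\hat f}dV\ge0.$$
Thus the admissible triple $(M,g,\hat f)$ satisfies (2). Since $\nabla f=O(r^{-n})$, its mass is $\mathfrak m_{\hat f}(g)=\mathfrak m_f(g)<0$. ∎
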